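\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Characteristic forms and lower curvature bounds]{Euler and Pontryagin forms under a lower sectional curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

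\begin{abstract}
Alesker and Petrunin conjectured that the intrinsic volumes of a closed Riemannian manifold are bounded in terms of its dimension, its diameter and a lower bound on its sectional curvature. We prove this in all dimensions and degrees, with $L^1$ bounds on the integrands, when the half-balls of the universal cover have volume bounded below. We also show that the Pontryagin form obeys no such bound, and that the eta invariant takes every real value on metrics of curvature $\geq 1$ uniformly close to the round $3$-sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Alesker--Petrunin conjecture}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq2$. We use double forms, that is, sections of $\Lambda^pT^*M\otimes\Lambda^qT^*M$, multiplied by taking the exterior product in each factor. A symmetric bilinear form is a double form of type $(1,1)$. The curvature $R$ has type $(2,2)$, with the sign convention
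\[
R(X,Y;X,Y)=\sec(X,Y)\,|X\wedge Y|^2 .
\]
A form of type $(n,n)$ is identified with a function by evaluating it on an orthonormal basis. Thus $P^n/n!=\det P$ for a symmetric form $P$.

The \emph{intrinsic volumes} of $M$ are
\begin{equation}\label{Vj}
V_{n-2l}(M)=\frac{1}{(2\pi)^l\,l!\,(n-2l)!}\int_M R^l g^{n-2l},\qquad 0\leq 2l\leq n,
\end{equation}
and $V_j(M)=0$ when $n-j$ is odd. In particular $V_n$ is the volume, $V_{n-2}$ is a multiple of the total scalar curvature, and $V_0=\chi(M)$. The next statement is \cite[Conj.~3.1]{Al}, which comes from a joint project of Alesker and Petrunin.

\begin{conjecture}\label{conj}
If $\sec\geq-1$ and $\diam M\leq D$, then $|V_j(M)|\leq C(n,D)$ for all $j$.
\end{conjecture}

The cases $j=n$, $j=0$ and $j=n-2$ are theorems of Bishop, Gromov \cite{Gr} and Petrunin \cite{Pe}. One difficulty with the remaining cases is the lack of a sign. For $l\geq3$ the integrand in (\ref{Vj}) can be negative at a point of positive sectional curvature, by Geroch's example \cite{Ge}.

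\subsection{Overview of the paper}
Our first result bounds the integrands in (\ref{Vj}), in absolute value, on a part of $M$ defined by a volume condition.

\begin{definition}
Let $X$ be a complete Riemannian manifold and $v\in T_xX$ a unit vector. The \emph{half-ball} $H(x,v)$ is the set of endpoints of the minimizing geodesics of length $\leq1$ that leave $x$ at an acute angle with $v$. For $\theta>0$ we set
\[
X_\theta:=\bigl\{x\in X;\ \vol H(x,v)\geq\theta\ \text{for all unit } v\in T_xX\bigr\}.
\]
For a closed manifold $M$ we apply this to the universal cover $X=\widetilde M$, and we denote by $M_\theta$ the image of $X_\theta$ in $M$.
\end{definition}

Cut loci are closed null sets, so $\vol H(x,v)$ is continuous in $(x,v)$ and $M_\theta$ is closed.

\begin{theorem}\label{thA}
Suppose that $\sec\geq-1$ and $\diam M\leq D$. Then for every $\theta>0$
\[
\int_{M_\theta}|R^l|\leq C(n,D,\theta)\vol M,\qquad 0\leq 2l\leq n.
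\]
\end{theorem}

Here $R^l$ is the exterior power. The theorem would be false with $|R|^l$ in its place, as one sees by smoothing a cone singularity of codimension two. By (\ref{Vj}) and Bishop's inequality we obtain the following.

\begin{corollary}\label{corA}
Suppose in addition that all half-balls in $\widetilde M$ have volume $\geq\theta$. Then for all $j$
\[
|V_j(M)|\leq C(n,D,\theta)\vol M\leq C'(n,D,\theta).
\]
Along a collapsing sequence of such manifolds all the intrinsic volumes tend to zero. \qed
\end{corollary}

\begin{remark}\label{scope}
(a) A half-ball has at most half the volume of the unit ball in the model space. The hypothesis of Corollary \ref{corA} therefore holds if all unit balls have volume at least $\theta$ more than this half. It is much weaker than that condition. For example, smoothings of products of $k$ two-dimensional cones of angle slightly larger than $\pi$ have half-balls of volume bounded below, while their volume density is close to $2^{-k}$.

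(b) We do not prove Conjecture \ref{conj} in full. Our argument says nothing at points that have a half-ball of nearly zero volume. Such points occur, for example, near a cone singularity of angle less than $\pi$. \qed
\end{remark}

The proof of Theorem \ref{thA} has two ingredients. The first is probabilistic. We take a random concave function and evaluate, at its maximum point, the scalar contraction of $R$ with respect to minus the Hessian. Proposition \ref{integral} bounds the mean of this quantity. The estimate is \emph{linear} in $R$, so a lower bound on the sectional curvature turns it into an $L^1$ estimate. The second ingredient is a Monge--Amp\`ere equation. It produces a function for which the linear estimate controls all the powers $R^l$ at once.

In \cite{Al} it is also conjectured that the intrinsic volumes converge under noncollapsing convergence. It is natural to ask whether the Pontryagin forms and their secondary invariants behave in the same way. We have not seen this question in print. Our second result answers it in the negative, already in the most favourable situation. We denote by $g_0$ the round metric, and by $\eta$ the Atiyah--Patodi--Singer invariant of the signature operator.

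\begin{theorem}\label{thB}
Let $\ve>0$ and $e\in\bR$.

\noindent{\rm(a)} There is a metric $g$ on $S^3$ with curvature operator $\geq1$ such that
\[
\|g-g_0\|_{C^0}<\ve,\qquad \eta(g)=e.
\]
{\rm(b)} There is a metric $g$ on $S^4$ with curvature operator $\geq1$ whose Pontryagin form $p_1(g)$ satisfies
\[
\|g-g_0\|_{C^0}<\ve,\qquad \int_{S^4}|p_1(g)|>e.
\]
\end{theorem}

For small $\ve$ the metrics in (b) satisfy the hypothesis of Corollary \ref{corA} with a fixed $\theta$, by Remark \ref{scope}(a). Their Euler forms thus stay bounded in $L^1$, while their Pontryagin forms do not.

\subsection{Related work}
Lebedeva and Petrunin \cite{LP} proved that the curvature tensor converges weakly under noncollapsing convergence with a lower curvature bound. N.~Li \cite{Li} extended Petrunin's estimate to manifolds with singularities. These results are linear in the curvature. Ge, Li and Li \cite{GLL} use all the terms of the Gauss--Bonnet--Chern formula, under a bound on the curvature operator which makes them nonnegative. For the collapsing part of the conjectures in \cite{Al}, see \cite{Al2} on Riemannian submersions and \cite{Fu} on the Euler characteristic. Theorem \ref{thB} should be compared with the estimate $|\eta|\leq C\vol$ of Cheeger and Gromov \cite{CG}, which assumes two-sided curvature bounds and a lower bound on the injectivity radius.

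Several of our tools are borrowed. We use the Gaussian Thom form of Mathai and Quillen \cite{MQ}. We use the Kac--Rice formula in the double fibration form by which Nicolaescu and Savale \cite[\S2.3]{NS} compute expected zero currents. Testing a linear identity against the solution of a Monge--Amp\`ere equation is the method of Serre \cite{Se} for divergence-free positive tensors on $\bR^n$. The construction of strictly concave functions from a net of distance functions is due to Perelman \cite{Per}; see also Kapovitch \cite{Ka}. The contact set argument in Lemma \ref{MA} is Cabr\'e's \cite{Ca}. Thom forms and contact sets are applied to total curvature in nonpositive curvature in \cite{TC}. Computing a secondary invariant from a normal connection goes back to Chern and Simons \cite{CS}.

\subsection{Organization of the paper}
Section \ref{s2} contains the integral formula for random maxima. In Section \ref{s3} we deduce Theorem \ref{thA} from a local estimate, Lemma \ref{key}, and then derive that estimate from the integral formula. Section \ref{s4} proves Theorem \ref{thB} and is independent of the previous two.

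\section{An integral formula for random maxima}\label{s2}

\subsection{The setup}
Let $P$ be a positive definite form on a tangent space and let $e_1,\dots,e_n$ be a $P$-orthonormal basis. We set
\[
\tau(P):=\sum_{i\neq j}R(e_i,e_j;e_i,e_j).
\]
This does not depend on the basis, and
\begin{equation}\label{tau}
\frac{RP^{n-2}}{(n-2)!}=\frac12\,\tau(P)\det P .
\end{equation}

Let $U$ be an oriented Riemannian $n$-manifold, not necessarily complete. Given $F_0,f_1,\dots,f_N\in C^\infty(U)$ and $t\in\bR^N$, we set
\[
F_t:=F_0+\sum_a t_af_a,\qquad P_t:=-\Hess F_t .
\]

\begin{proposition}\label{integral}
Let $w\in C_c^\infty(\bR^N)$ and $\Lambda\geq1$. Assume that the following hold on $U$ for all $t\in\supp w$.
\begin{enumerate}
\item[(i)] $\Lambda^{-1}g\leq\sum_a df_a\otimes df_a\leq\Lambda g$.
\item[(ii)] $P_t>0$, and $-P_t\leq\Hess f_a\leq P_t$ for all $a$.
\item[(iii)] $F_t$ has exactly one critical point $x_t\in U$.
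\end{enumerate}
Then
\[
\Bigl|\int_{\bR^N}w(t)\,\tau\bigl(P_t(x_t)\bigr)\,dt\Bigr|\leq C(n,N,\Lambda)\,\|w\|_{C^2}\,\vol(\supp w).
\]
\end{proposition}

No curvature assumption is made here. We will prove the proposition by expanding one Gaussian integral in two ways.

\subsection{The Kac--Rice formula}
By (i), for each $x\in U$ the linear map $t\mapsto\sum_at_a\nabla f_a(x)$ is onto $T_xU$. Let $E_x:T_xU\to\bR^N$ be its right inverse with range orthogonal to its kernel. Then $\|E_x\|\leq\Lambda^{1/2}$, and $E_x$ multiplies $n$-volumes by $1/J(x)$, where
\[
J:=\det\Bigl(\sum_a df_a\otimes df_a\Bigr)^{1/2}.
\]
The sets $L_x:=\{t;\ \nabla F_t(x)=0\}$ are affine spaces of dimension $N-n$. They are the fibers over $U$ of the $N$-manifold $\{(t,x);\ t\in L_x\}$. Its tangent space at $(t,x)$ is spanned by the directions of $L_x$ and the vectors $(E_xP_tv,v)$, $v\in T_xU$. The area formula for its projection to $\bR^N$ therefore gives, for Borel $\Phi\geq0$,
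\begin{equation}\label{KR}
\int_{\bR^N}\sum_{\nabla F_t(x)=0}\Phi(t,x)\,dt
=\int_U\frac1{J(x)}\int_{L_x}\Phi(t,x)\,|\det P_t(x)|\,dt\,dx .
\end{equation}

\subsection{Proof of Proposition \ref{integral}}
By (ii), (iii) and the implicit function theorem, $x_t$ is continuous on $\supp w$. Choose $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ near the compact set of all these points. Put
\[
\gamma_\ve(\xi):=(2\pi\ve)^{-n/2}e^{-|\xi|^2/2\ve},
\]
\[
I(\ve):=\int_{\bR^N}\int_U \chi(x)\,w(t)\,\gamma_\ve\bigl(\nabla F_t(x)\bigr)\det P_t(x)\,dx\,dt .
\]

We first integrate in $x$. The pullback of the Mathai--Quillen Thom form of $TU$ by the section $-\ve^{-1/2}\nabla F_t$ has density
\[
\gamma_\ve(\nabla F_t)\sum_{0\leq 2l\leq n}\ve^l\,\frac{R^lP_t^{\,n-2l}}{l!\,(n-2l)!}.
\]
By the transgression formula \cite[\S7]{MQ}, its $\ve$-derivative is the differential of a form that carries the same Gaussian factor. That form is exponentially small on $\supp d\chi$, where $\nabla F_t\neq0$. Moreover, as $\ve\to0$,
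\begin{equation}\label{dirac}
\chi\,\gamma_\ve(\nabla F_t)\det P_t\,dx\longrightarrow\delta_{x_t}.
\end{equation}
Hence, uniformly in $t\in\supp w$ and for some $c>0$,
\[
\int_U\chi\,\gamma_\ve(\nabla F_t)\sum_{l}\ve^l\,\frac{R^lP_t^{\,n-2l}}{l!\,(n-2l)!}\,dx=1+O(e^{-c/\ve}).
\]
The terms with $l\geq2$ contribute $O(\ve^2)$. Using (\ref{tau}) and (\ref{dirac}) for the term $l=1$, we get
\begin{equation}\label{I1}
I(\ve)=\int w\,dt-\frac\ve2\int w(t)\,\tau\bigl(P_t(x_t)\bigr)\,dt+o(\ve).
\end{equation}

Next we integrate in $t$. Set $G_x(t):=w(t)\det P_t(x)$ and
\[
q_x(\xi):=\frac1{J(x)}\int_{L_x}G_x(t+E_x\xi)\,dt,\qquad \xi\in T_xU.
\]
This function is smooth in $(x,\xi)$ and compactly supported in $\xi$. Since $\nabla F_{t+E_x\xi}(x)=\xi$ for $t\in L_x$, Taylor's formula gives
\begin{equation}\label{I2}
I(\ve)=\int_U\chi\int_{T_xU}\gamma_\ve\, q_x\,d\xi\,dx
=\int_U\chi\Bigl(q_x(0)+\frac\ve2\Delta_\xi q_x(0)\Bigr)dx+o(\ve).
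\end{equation}
Comparing (\ref{I1}) with (\ref{I2}) we obtain the identity
\begin{equation}\label{identity}
\int w(t)\,\tau\bigl(P_t(x_t)\bigr)\,dt=-\int_U\chi\,\Delta_\xi q_x(0)\,dx .
\end{equation}

By (ii), the forms $\partial_{t_a}P_t=-\Hess f_a$ have entries bounded by $1$ in a $P_t$-orthonormal basis. The first and second $t$-derivatives of $\det P_t$ are thus at most $C(n)\det P_t$ in absolute value. It follows that
\[
|\Delta_\xi q_x(0)|\leq C(n,N,\Lambda)\,\|w\|_{C^2}\,\frac1{J(x)}\int_{L_x\cap\,\supp w}\det P_t(x)\,dt .
\]
We insert this in (\ref{identity}) and apply (\ref{KR}) and (iii). \qed

\section{The bound on the powers of the curvature}\label{s3}

Throughout this section $\sec\geq-1$. The letters $c,C$ denote positive constants that depend only on $n,D,\theta$.

\subsection{Some linear algebra}
The tensor $\widehat R:=R+\frac12g^2$ has nonnegative sectional curvature. Define $\widehat\tau(P)$ as $\tau(P)$, with $\widehat R$ in place of $R$. For $P\geq g$ we have
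\begin{equation}\label{hat}
0\leq\widehat\tau(P)\leq\tau(P)+n^2 .
\end{equation}
We set
\[
S(P):=\bigl(1+\widehat\tau(P)\bigr)\det P,\qquad
\Theta:=\inf_{P\geq g}\bigl(1+\widehat\tau(P)\bigr)^{n/2}\det P .
\]
On a closed manifold, $\Theta$ is a bounded upper semicontinuous function.

\begin{lemma}\label{algebra}
{\rm(a)} If $0<P\leq P'$, then $S(P)\leq S(P')$.

\noindent{\rm(b)} If $P\geq g$, then $S(P)\geq\Theta^{2/n}(\det P)^{1-2/n}$.

\noindent{\rm(c)} $|R^l|\leq C(n)\,\Theta$ for $0\leq2l\leq n$.
\end{lemma}

\begin{proof}
(a) Choose a $P$-orthonormal basis in which $P'$ is diagonal, with entries $\mu_i\geq1$. Then
\[
\widehat\tau(P')\det P'=\det P\sum_{i\neq j}\widehat R(e_i,e_j;e_i,e_j)\prod_{k\neq i,j}\mu_k\geq\widehat\tau(P)\det P .
\]
Part (b) is a restatement of the definition of $\Theta$.

(c) Let $P\geq g$. Every $P$-orthonormal pair $X,Y$ extends to a $P$-orthonormal basis, so $0\leq\widehat R(X,Y;X,Y)\leq\widehat\tau(P)$. A curvature tensor is recovered linearly from its sectional curvatures. Hence the components of $\widehat R$, and those of $R$, in a $P$-orthonormal basis are at most $C(n)(1+\widehat\tau(P))$ in absolute value.

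Now take a $g$-orthonormal eigenbasis of $P$, with eigenvalues $\lambda_i\geq1$. In this basis the component of $R^l$ with multi-indices $I,I'$ is at most
\[
C(n)\bigl(1+\widehat\tau(P)\bigr)^l\prod_{i\in I}\lambda_i^{1/2}\prod_{i\in I'}\lambda_i^{1/2}
\leq C(n)\bigl(1+\widehat\tau(P)\bigr)^{n/2}\det P .
\]
We conclude by taking the infimum over $P$.
\end{proof}

\subsection{A Monge--Amp\`ere equation}

\begin{lemma}\label{MA}
Let $M$ be as in Theorem \ref{thA}, and let $\rho>0$ be smooth with $\int_M\rho=\vol M$. Then there is $u\in C^\infty(M)$ such that
\[
\Hess u\leq g,\qquad |\nabla u|\leq D,\qquad \det(g-\Hess u)\geq c\rho .
\]
\end{lemma}

\begin{proof}
Delano\"e \cite{De} proved that on any closed Riemannian manifold, and for any smooth $\rho>0$, the equation $\det(g+\Hess\varphi)=\rho e^{\varphi}$ has a smooth solution with $g+\Hess\varphi>0$. Put $u=-\varphi$.

Integrating $\Hess u\leq g$ along geodesics from a minimum point gives $\max u-\min u\leq D^2/2$. We also have $u(\exp_x(-\nabla u))\leq u(x)-\frac12|\nabla u|^2$. Thus $|\nabla u|\leq D$.

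Let $\kappa=(D\coth D)^{-1}$ and $d_y=d(\cdot,y)$. Then $\kappa\Hess(d_y^2/2)\leq g$ off the cut locus of $y$. Given $y\in M$, let $x$ maximize $u-\kappa d_y^2/2$. The function $d_y^2$ has a smooth lower support function at $x$, so $x$ is not in the cut locus of $y$; see \cite[Prop.~2.5]{CMS}. Therefore $y=\Phi(x)$, where $\Phi:=\exp(-\kappa^{-1}\nabla u)$. At $x$ we have
\[
d\Phi=\kappa^{-1}\,d\exp_x\circ\bigl(\kappa\Hess(d_y^2/2)-\Hess u\bigr),
\]
\[
0\leq\kappa\Hess(d_y^2/2)-\Hess u\leq g-\Hess u .
\]
By Bishop's inequality, $|\det d\Phi|\leq C\rho e^{-u}$ at all such points $x$. Their images cover $M$, so $\vol M\leq C\int_M\rho e^{-u}$. Hence $\max e^{-u}\geq c$. The oscillation bound then gives a lower bound for $\min e^{-u}$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}
The proof rests on the following local estimate, which we prove in the next subsection.

\begin{lemma}\label{key}
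There are $r\in(0,1)$ and $C$, depending only on $n,D,\theta$, with the following property. Let $X$ be a complete oriented $n$-manifold with $\sec\geq-1$. Let $u\in C^\infty(X)$ satisfy $\Hess u\leq g$ and $|\nabla u|\leq D$. Then for every $o\in X$
\[
\int_{B(o,r)\cap X_\theta}S(2g-\Hess u)\leq C .
\]
\end{lemma}

Take $\rho$ and $u$ as in Lemma \ref{MA}, and set $P=2g-\Hess u\geq g$. We apply Lemma \ref{key} on $X=\widetilde M$ and integrate over $o$ in a fundamental domain. Unfolding the integral gives
\[
\int_{M_\theta}S(P)(x)\,\vol B(\tilde x,r)\,dx\leq C\vol M,
\]
where $\tilde x$ is any lift of $x$. For $x\in M_\theta$, the Bishop--Gromov inequality gives $\vol B(\tilde x,r)\geq c$. Since $\det P\geq c\rho$, Lemma \ref{algebra}(b) yields
\begin{equation}\label{dual}
\int_{M_\theta}\Theta^{2/n}\rho^{1-2/n}\leq C\vol M .
\end{equation}

By approximation and Fatou's lemma, (\ref{dual}) holds for every measurable $\rho\geq0$ with $\int_M\rho=\vol M$. Put $m:=\int_{M_\theta}\Theta$. This number is finite, and we may assume it is positive. Choose $\rho=m^{-1}(\vol M)\,\Theta$ on $M_\theta$, and $\rho=0$ elsewhere. Then (\ref{dual}) reads
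\[
m^{2/n}(\vol M)^{1-2/n}\leq C\vol M .
\]
Thus $m\leq C\vol M$, and Lemma \ref{algebra}(c) completes the proof. \qed

\subsection{Proof of Lemma \ref{key}}
Put $P=2g-\Hess u$, and let $\mu$ be the measure $S(P)\,dx$ on $B(o,r)\cap X_\theta$. We may assume that $\mu\neq0$, so that $\vol B(o,2)\geq\theta$. The radius $r$ is fixed in Step 4, in terms of constants that do not depend on it.

Choose $r_0=r_0(n,\theta)\in(0,1)$ such that $r_0$-balls have volume $\leq\theta/4$. Set
\[
A:=B(o,2)\setminus B(o,r_0),\qquad\text{so that}\quad \theta/2\leq\vol A\leq C.
\]
The functions $f_a$ of Proposition \ref{integral} will be smoothed distance functions from points of $A$.

\medskip
\noindent{\bf 1.} \emph{Points whose directions span every tangent space near $o$.}
Let $0<\delta<r_0/4$. Some shell of width $\delta$ about $o$ meets $A$ in a set of volume $\geq\theta\delta/6$. By Bishop's inequality, this set contains $c\delta^{1-n}$ points at mutual distances $\geq4\delta$.

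Let $p,p'$ be two of these points and let $x\in\overline B(o,\delta)$. The distances from $x$ to $p$ and $p'$ are at most $3$, and they differ by at most $3\delta$. If $\alpha$ is the angle between minimizing geodesics from $x$ to $p$ and to $p'$, then Toponogov's theorem gives
\[
4\delta\leq d(p,p')\leq3\delta+\alpha\sinh3 .
\]
Choose one minimizing direction $\xi\in T_xX$ for each of the points. These directions are $c\delta$-separated. Hence, for any unit vector $v$, at most $C_1\delta^{2-n}$ of them satisfy $|\lan\xi,v\ran|\leq\delta$, where $C_1=C_1(n)$.

Fix $\delta=\delta(n,\theta)$ so small that there are at least
\[
K:=\lfloor C_1\delta^{2-n}\rfloor+n+1
\]
points. We keep $K$ of them, $p_1,\dots,p_K$.

\medskip
\noindent{\bf 2.} \emph{Points whose directions span positively.}
Let $x\in B(o,r)\cap X_\theta$, and let $v\in T_xX$ be a unit vector. Remove from $H(x,-v)$ the ball $B(o,r_0)$. Remove also the points seen from $x$ in a direction $\xi$ with $|\lan\xi,v\ran|\leq\beta$. By Bishop's inequality, for a suitable $\beta=\beta(n,\theta)>0$ the remaining set has volume $\geq\theta/2$. Thus a uniformly distributed point $p\in A$ satisfies $\lan\nabla d_p(x),v\ran\geq\beta$ with probability $\geq c$.

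We apply this to the vectors $v$ in a $\beta/2$-net of the unit sphere. We find $N=N(n,\theta)$ such that, for independent uniform points $p_{K+1},\dots,p_N\in A$, the following holds with probability $\geq\frac12$: the functions $d_{p_a}$, $a>K$, are smooth at $x$, and
\begin{equation}\label{positive}
\max_{a>K}\,\lan\nabla d_{p_a}(x),v\ran\geq\beta/2\quad\text{for all unit } v\in T_xX.
\end{equation}
By Fubini's theorem we can fix these points so that this holds for all $x$ in a compact set $G\subset B(o,r)$ with
\begin{equation}\label{quarter}
\mu(G)\geq\tfrac14\,\mu(X).
\end{equation}

\medskip
\noindent{\bf 3.} \emph{Smoothing.}
We claim that there are $\lambda=\lambda(n,\theta)$ and smooth functions $f_1,\dots,f_N$ on $B(o,\delta)$ such that
\begin{equation}\label{fa}
|\nabla f_a|\leq2,\qquad \Hess f_a\leq\lambda g,\qquad \sum_a df_a\otimes df_a\geq\frac{\delta^2}4\,g,
\end{equation}
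\begin{equation}\label{hull}
\operatorname{conv}\{\nabla f_a(x)\}_{a}\supset\{|\xi|\leq\beta/4\},\qquad\forall x\in G.
\end{equation}
Some care is needed, since smoothing across many cut loci at once could destroy the last inequality in (\ref{fa}). The auxiliary parameters $s,\sigma,\sigma'$ below may depend on $X$.

For $y\in\overline B(o,\delta)$, let $z$ be the midpoint of a minimizing geodesic from $y$ to $p_a$. Set
\[
\phi_{a,y}(x):=d(x,z)+d(z,p_a)+d(x,y)^2 .
\]
All such pairs $(y,z)$ lie in a compact set on which $d$ is smooth. So there is $s\in(0,r_0/8)$ such that every $\phi_{a,y}$ is smooth on $B(y,2s)$. On that ball it satisfies the first two inequalities in (\ref{fa}), with $\lambda=\coth(r_0/8)+3$. Moreover,
\begin{equation}\label{sandwich}
d(x,y)^2\leq\phi_{a,y}(x)-d_{p_a}(x)\leq2d(x,y)+d(x,y)^2 .
\end{equation}

Take a finite $\sigma$-net $Y\subset\overline B(o,\delta)$ and constants $c_{a,y}\in[0,\sigma]$. For each $a$ and $x$ consider the numbers
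\begin{equation}\label{list}
\phi_{a,y}(x)+c_{a,y},\qquad y\in Y,\quad d(x,y)<s .
\end{equation}
Call $y$ \emph{active} if its number is within $\sigma$ of the smallest one. By (\ref{sandwich}), an active $y$ satisfies $d(x,y)^2\leq5\sigma$. Limits of minimizing geodesics are minimizing. Hence, for $\sigma$ small, every active $y$ has $d(x,y)<s/2$, and $-\nabla\phi_{a,y}(x)$ lies within $\min(\delta/2,\beta/4)$ of a minimizing direction from $x$ to $p_a$.

A smooth map from an $n$-manifold to $\bR^{n+1}$ has null image. Therefore, for generic constants $c_{a,y}$, there is no $x\in\overline B(o,\delta)$ at which the minimum of (\ref{list}) is attained twice for $n+1$ different indices $a$.

Let $f_a$ be the regularized minimum of the numbers (\ref{list}). By this we mean that the function $\min$ is convolved, in each variable, with an even probability density supported in $[-\sigma',\sigma']$, where $\sigma'<\sigma/2$. The regularized minimum is smooth and concave. Its partial derivatives are nonnegative and add up to $1$. It ignores any variable that exceeds the minimum by more than $2\sigma'$.

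It follows that $f_a$ is smooth and satisfies the first two inequalities in (\ref{fa}). Its gradient is a convex combination of active gradients. On $G$ the minimizing directions to $p_a$, $a>K$, are unique, so (\ref{positive}) implies (\ref{hull}).

Finally, take $\sigma'$ small. By compactness, at each $x$ all but $n$ of the gradients $\nabla f_a$ are then equal to a single active gradient. Given a unit vector $v$, Step 1 shows that one of the remaining indices $a\leq K$ satisfies $|df_a(v)|\geq\delta/2$. This proves the claim.

\medskip
\noindent{\bf 4.} \emph{The concave family.}
Let $r\leq\delta/4$. On $B(o,4r)$ set
\[
F_0:=u+\sum_a\Bigl(8f_a-\frac{(f_a-f_a(o))^2}{2r}\Bigr),\qquad F_t:=F_0+\sum_at_af_a .
\]
Since $|f_a-f_a(o)|\leq8r$, we have $|\nabla F_0|\leq D+32N$. Put $T:=2+4(D+36N)/\beta$. By (\ref{hull}), for each $x\in G$ there is $t(x)\in[2,T]^N$ such that $\nabla F_{t(x)}(x)=0$.

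For $t\in[1,T+1]^N$, the coefficient of $\Hess f_a$ in $\Hess F_t$ lies in $[1,T+17]$. By (\ref{fa}),
\[
P_t\geq P+\sum_a(\lambda g-\Hess f_a)+\Bigl(\frac{\delta^2}{4r}-2-\lambda N(T+17)\Bigr)g .
\]
We now fix $r=r(n,D,\theta)$ so small that the last coefficient is at least $\delta^2/8r$, and $\delta^2/8r\geq\lambda$. Then
\begin{equation}\label{Pt}
P_t\geq P,\qquad P_t\geq\frac{\delta^2}{8r}\,g,\qquad -P_t\leq\Hess f_a\leq P_t .
\end{equation}

Let $U:=B(o,2r)$. Minimizing geodesics between points of $U$ stay in $B(o,4r)$. So $F_t$ has at most one critical point in $U$.

Put $b:=\delta^2/(64\sqrt N)$. If $x\in G$, $|t-t(x)|\leq b$ and $d(x,y)=r$, then (\ref{Pt}) gives
\[
F_t(y)-F_t(x)\leq2\sqrt N\,b\,r-\frac{\delta^2r}{16}<0 .
\]
For such $t$, therefore, $F_t$ has a critical point $x_t\in B(x,r)\subset U$.

\medskip
\noindent{\bf 5.} \emph{Conclusion.}
By mollifying an indicator function we find a smooth $w:\bR^N\to[0,1]$ with $\|w\|_{C^2}\leq C$ that equals $1$ on the $b/2$-neighbourhood of $\{t(x);\ x\in G\}$ and is supported in its $b$-neighbourhood. By Steps 3 and 4, Proposition \ref{integral} applies. Together with (\ref{hat}) it gives
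\[
\int w(t)\Bigl(1+\widehat\tau\bigl(P_t(x_t)\bigr)\Bigr)dt\leq C .
\]
The integrand is nonnegative. By (\ref{KR}), the left side equals
\[
\int_U\frac1{J(x)}\int_{L_x}w(t)\,S\bigl(P_t(x)\bigr)\,dt\,dx .
\]
For $x\in G$, the space $L_x$ contains a disk of radius $b/2$ on which $w=1$. We also have $J\leq C$. Finally, $S(P_t)\geq S(P)$ by (\ref{Pt}) and Lemma \ref{algebra}(a). The last integral is thus at least $c\mu(G)$, and (\ref{quarter}) gives $\mu(X)\leq C$. \qed

\section{The Pontryagin form and the eta invariant}\label{s4}

\subsection{Submanifolds of codimension two}
Suppose that a trivial Euclidean bundle is an orthogonal sum $E\oplus E^\perp$, and give both summands the projected connections. Let $B$ be the off-diagonal block of the trivial connection. The two curvatures are $B^T\wedge B$ and $B\wedge B^T$. The entries of $B$ are $1$-forms, so
\[
\tr\bigl((B^T\wedge B)^2\bigr)=-\tr\bigl((B\wedge B^T)^2\bigr).
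\]
Thus $p_1(E)=-p_1(E^\perp)$ as differential forms. If $E^\perp$ has rank two and an orthonormal frame $\nu_1,\nu_2$, then
\begin{equation}\label{p1}
p_1(E)=-\frac1{4\pi^2}\,d(\omega\wedge d\omega),\qquad\omega:=\lan d\nu_1,\nu_2\ran .
\end{equation}

We apply this to graphs. Let $\Sigma\subset\bR^{m+1}$ be a closed strictly convex hypersurface, with unit normal $\nu$ and second fundamental form $\mathrm{II}>0$. Let $Q$ be a smooth function near $\Sigma$. The graph of $Q|_\Sigma$ in $\bR^{m+2}$ has the induced metric $g_Q=g_\Sigma+dQ^2$. It has the normal frame
\[
\nu_1=(\nu,0),\qquad \nu_2=W^{-1}(-\nabla^\Sigma Q,1),\qquad W^2=1+|\nabla^\Sigma Q|^2 .
\]
Up to sign, its second fundamental forms are $\mathrm{II}$ and $W^{-1}\Hess_\Sigma Q$. By the Gauss equation its curvature, as a quadratic form on bivectors, is
\begin{equation}\label{gauss}
\Lambda^2\mathrm{II}+W^{-2}\Lambda^2\Hess_\Sigma Q .
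\end{equation}
Moreover $\omega=-W^{-1}\alpha$, where $\alpha:=\lan\nabla Q,d\nu\ran$ and $\nabla$ is the Euclidean gradient. Hence
\begin{equation}\label{omega}
\omega\wedge d\omega=W^{-2}\,\alpha\wedge d\alpha .
\end{equation}

\begin{lemma}\label{eta}
Suppose that $m=3$ and that $\Sigma$ is symmetric in a hyperplane. Then, up to a sign fixed by the orientation conventions,
\[
\eta(g_Q)=\frac1{12\pi^2}\int_\Sigma W^{-2}\,\alpha\wedge d\alpha .
\]
\end{lemma}

\begin{proof}
The reflection reverses the orientation, so $\eta(g_\Sigma)=0$. The cylinder $\Sigma\times[0,1]$ has signature zero. The signature theorem of \cite{APS} therefore gives
\[
\eta(g_Q)-\eta(g_\Sigma)=\pm\frac13\int_{\Sigma\times[0,1]}p_1 .
\]
By Stokes' theorem, $p_1$ may be computed with any connection on the pullback of $T\Sigma$ that restricts to the two Levi-Civita connections at the ends. We use the tangent bundles of the graphs of $\sigma Q$, $\sigma\in[0,1]$, with the projected connection. Since $\omega=0$ at $\sigma=0$, the lemma follows from (\ref{p1}) and (\ref{omega}).
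\end{proof}

\subsection{The construction}
We give the round sphere a faint sharp ridge, and we let $Q$ be a helical wave along this ridge. Let $m\in\{3,4\}$, let $k$ be a large integer, and set
\[
\delta:=k^{-1/8},\qquad h:=k^{-2},\qquad a:=h/\delta .
\]
Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane of $\bR^{m+1}$. We use the rescaled variables
\[
y=(y_1,y_2):=(x_3,x_4)/a,\qquad s:=k\vartheta ,
\]
and we write $(\varrho,\phi)$ for the polar coordinates of $y$.

Fix a nonzero $b\in C_c^\infty((0,1))$. If $m=4$, fix also $\zeta=\zeta(x_5)\in C_c^\infty((-\frac12,\frac12))$ with $\zeta(0)=1$. If $m=3$, put $\zeta=1$. Define
\[
V(y):=\sqrt{1+|y|^2},\qquad \Psi(x):=\tfrac12|x|^2+hV(y),\qquad \Sigma:=\{\Psi=\tfrac12\},
\]
\[
q(y,s):=b(\varrho)\cos(\phi+s),\qquad Q:=\delta h\,\zeta\,q(y,s).
\]
On $\Sigma\cap\supp Q$ we have $x_1^2+x_2^2\geq\frac12$ for large $k$, so $Q$ is smooth near $\Sigma$. From now on, constants are independent of $k$.

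\begin{lemma}\label{curv}
For all $\sigma\in[0,1]$, the metric $g_{\sigma Q}$ has curvature operator $\geq1-C\delta$. Under radial projection it is within $C\delta$ of $g_0$ in the $C^0$ norm.
\end{lemma}

\begin{proof}
The function $hV(y)$ is convex, and it is $O(\delta)$ in $C^1$ on bounded sets. So $\Sigma$ is strictly convex and $O(\delta)$-close in $C^1$ to the unit sphere. Also $|\nabla\Psi|=1+O(\delta)$ on $\Sigma$, and $|\nabla Q|=O(\delta^2)$. This proves the second assertion. It also gives
\[
\mathrm{II}=|\nabla\Psi|^{-1}\Hess\Psi\big|_{T\Sigma}\geq(1-C\delta)\,g_{\sigma Q}.
\]

On the set $|y|\leq1$ we have
\[
\Hess\Psi\geq|dx|^2+c\,ha^{-2}(dx_3^2+dx_4^2).
\]
Consider the second derivatives of $Q$ at points of $\Sigma$.
\begin{itemize}
\item Those in the variables $x_3,x_4$ are $O(\delta ha^{-2})$.
\item Those in the other variables are $O(\delta hk^2)=O(\delta)$.
\item The mixed ones are $O(\delta hk/a)=O(\delta\sqrt{ha^{-2}})$.
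\end{itemize}
Hence $\pm\Hess Q\leq C\delta\Hess\Psi$. On $T\Sigma$, the forms $\Hess_\Sigma Q$ and $\Hess Q$ differ by $\pm(\partial_\nu Q)\,\mathrm{II}$. We deduce that $\pm\Hess_\Sigma Q\leq C\delta\,\mathrm{II}$.

Diagonalizing these two forms simultaneously, we see that (\ref{gauss}) is at least $(1-C\delta^2)\Lambda^2\mathrm{II}$. The same holds with $\sigma Q$ in place of $Q$.
\end{proof}

\begin{lemma}\label{helicity}
Let $m=3$. There is $H>0$ such that, for a suitable orientation,
\[
\int_\Sigma W^{-2}\,\alpha\wedge d\alpha=k^{1/4}\bigl(H+o(1)\bigr)\quad\text{as } k\to\infty .
\]
\end{lemma}

\begin{proof}
The form $\alpha$ is supported in the solid torus $\{|y|\leq1\}\subset\Sigma$. This torus has coordinates $(y,s)$ with $0\leq s<2\pi k$. We measure all derivatives in these coordinates. Subscripts $1,2$ on $q$ and $V$ denote $y$-derivatives.

We have
\[
x_1^2+x_2^2=1-a^2|y|^2-2hV(y),\qquad \nabla\Psi=\bigl(x_1,\,x_2,\ ay+\delta\nabla V(y)\bigr).
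\]
Thus $|\nabla\Psi|=1+O(\delta^2)$ in $C^2$. It follows that the last two components of $\nu$ equal $\delta\nabla V+O(\delta^3)$ in $C^2$. The differentials of the first two components are $O(\delta^2)$ in $C^1$.

The last two components of $\nabla Q$ are $\delta^2(q_1,q_2)$. The first two are $O(\delta/k)$ in $C^1$. Therefore
\[
\alpha=\delta^3\bigl(\alpha_0+O(\delta^2)\bigr)\ \text{ in } C^1,\qquad \alpha_0:=q_1\,dV_1+q_2\,dV_2 .
\]

Put $j(\varrho):=\det\Hess V=(1+\varrho^2)^{-2}$. Then
\begin{align*}
\alpha_0\wedge d\alpha_0&=(q_2\,dq_1-q_1\,dq_2)\wedge dV_1\wedge dV_2\\
&=j\,(q_\phi q_{\varrho s}-q_\varrho q_{\phi s})\,d\varrho\wedge d\phi\wedge ds
=j\,b\,b'\,d\varrho\wedge d\phi\wedge ds .
\end{align*}
The integral of this form over one period in $s$ is
\[
H:=4\pi^2\int_0^1j\,bb'\,d\varrho=-2\pi^2\int_0^1j'\,b^2\,d\varrho>0 .
\]
There are $k$ periods, $W\to1$ uniformly, and $k\delta^6=k^{1/4}$.
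\end{proof}

\subsection{Proof of Theorem \ref{thB}}
By Lemma \ref{curv}, for large $k$ the metrics $(1-C\delta)g_{\sigma Q}$ have curvature operator $\geq1$ and are within $\ve$ of $g_0$. Multiplying a metric by a constant changes neither $\eta$ nor $p_1$.

(a) Let $m=3$. By Lemma \ref{eta}, $\eta(g_{\sigma Q})$ is continuous in $\sigma$ and vanishes at $\sigma=0$. By Lemma \ref{helicity}, its absolute value at $\sigma=1$ exceeds $|e|$ for large $k$. So $|\eta(g_{\sigma Q})|=|e|$ for some $\sigma$. Pulling back by a reflection, if necessary, corrects the sign.

(b) Let $m=4$. On the equator $\Sigma\cap\{x_5=0\}$ the last component of $\nu$ vanishes. Hence $\alpha$ restricts there to the form of Lemma \ref{helicity}, and again $W\to1$. By (\ref{p1}), (\ref{omega}) and Stokes' theorem,
\[
\int_\Sigma|p_1(g_Q)|\geq\Bigl|\int_{\Sigma\cap\{x_5\geq0\}}p_1(g_Q)\Bigr|=\frac{k^{1/4}}{4\pi^2}\bigl(H+o(1)\bigr).
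\]
This exceeds $e$ for large $k$. \qed

\begin{thebibliography}{99}

\bibitem{Al} S. Alesker, \emph{Some conjectures on intrinsic volumes of Riemannian manifolds and Alexandrov spaces}, Arnold Math. J. \textbf{4} (2018); arXiv:1611.09546.

\bibitem{Al2} S. Alesker, \emph{On convergence of intrinsic volumes of Riemannian manifolds}, arXiv:2105.12590.

\bibitem{APS} M. F. Atiyah, V. K. Patodi, I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975).

\bibitem{Ca} X. Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{50} (1997).

\bibitem{CG} J. Cheeger, M. Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985).

\bibitem{CS} S.-S. Chern, J. Simons, \emph{Characteristic forms and geometric invariants}, Ann. of Math. \textbf{99} (1974).

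\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann, M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. \textbf{146} (2001).

\bibitem{De} P. Delano\"e, \emph{\'Equations du type de Monge--Amp\`ere sur les vari\'et\'es riemanniennes compactes I}, J. Funct. Anal. \textbf{40} (1981).

\bibitem{Fu} T. Fujioka, \emph{Euler characteristics of collapsing Alexandrov spaces}, arXiv:2206.15104.

\bibitem{GLL} J. Ge, C. Li, R. Li, \emph{Total scalar curvature under a curvature operator lower bound}, arXiv:2609.19851.

\bibitem{Ge} R. Geroch, \emph{Positive sectional curvatures does not imply positive Gauss--Bonnet integrand}, Proc. Amer. Math. Soc. \textbf{54} (1976).

\bibitem{Gr} M. Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. \textbf{56} (1981).

\bibitem{Ka} V. Kapovitch, \emph{Regularity of limits of noncollapsing sequences of manifolds}, Geom. Funct. Anal. \textbf{12} (2002).

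\bibitem{LP} N. Lebedeva, A. Petrunin, \emph{Curvature tensor of smoothable Alexandrov spaces}, Geom. Topol. \textbf{28} (2024).

\bibitem{Li} N. Li, \emph{Bounding curvature measure on manifolds with singularities}, arXiv:2606.08887.

\bibitem{MQ} V. Mathai, D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986).

\bibitem{NS} L. I. Nicolaescu, N. Savale, \emph{The Gauss--Bonnet--Chern theorem: a probabilistic perspective}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem{Per} G. Perelman, \emph{Elements of Morse theory on Aleksandrov spaces}, St. Petersburg Math. J. \textbf{5} (1994).

\bibitem{Pe} A. Petrunin, \emph{An upper bound for the curvature integral}, Algebra i Analiz \textbf{20} (2008).

\bibitem{Se} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018).

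\bibitem{TC} \emph{Total curvature, Thom forms, and the ABP method in Cartan--Hadamard manifolds}, preprint, arXiv:2612.42291.

\end{thebibliography}

\end{document}
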